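\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Freeness and torsion in random cubical complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Start with the graph of the $n$-cube and fill each square independently with probability $p$. Kahle, Paquette, and Rold\'an proved that the fundamental group of this complex is free with high probability when $p>1-2^{-1/2}$, and conjectured that it is torsion free when $p>1-2^{-1/40}$. We prove that freeness and torsion freeness share the sharp threshold $1-2^{-1/6}\approx 0.1091$. This extends freeness to its full range and disproves the conjecture. For the model of dimension $d\ge 3$, we show that the $(d-1)$st integer homology group loses its torsion at $1-2^{-1/5}$ and vanishes at $1/2$. Each transition has an explicit Poisson limit and a hitting time description.

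These results come from a structure theorem that gives a presentation of the first nontrivial homotopy group, in every dimension and for all $p\ge C_dn^{-1/(2d)}$. It characterizes the groups that appear as free factors for each fixed $p$.
\end{abstract}

\maketitle

\section{Introduction}

Write $Q^n=[0,1]^n$ for the cube with its usual faces, and $Q^n_k$ for the union of the faces of dimension at most $k$. Fix $d\ge2$. The random complex $Q_d(n,p)$ is obtained from $Q^n_{d-1}$ by attaching each $d$-face independently with probability $p$. We call the $(d-1)$-faces \emph{ridges}, so a ridge is an edge when $d=2$. A ridge is \emph{maximal} in a complex $X$ if no $d$-face of $X$ contains it, and $N(X)$ is the number of maximal ridges. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. All of our thresholds belong to the decreasing sequence
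\[
p_k=1-2^{-1/k},\qquad k=1,2,\dots.
\]

The same construction with $d=1$ gives a random graph, which becomes connected at $p_1=1/2$ by the theorems of Burtin \cite{Burtin} and Erd\H{o}s--Spencer \cite{ES}. With a simplex in place of the cube it gives the complexes of Linial--Meshulam \cite{LM} and Meshulam--Wallach \cite{MW}. For these, integer homology vanishes when the last maximal ridge is covered, as shown by \L uczak--Peled \cite{LP} for $d=2$ and by Newman--Paquette \cite{NP} for all $d$. Dotterrer and Kahle \cite{DK} gave a vanishing criterion for random subcomplexes of more general polyhedra, and pointed out that the cube expands too weakly for it to apply. The main result known for the cube is the following.

\begin{theorem}[Kahle--Paquette--Rold\'an \cite{KPR}]\label{thm:KPR}
Fix $p>p_2\approx0.2929$ and let $Q\sim Q_2(n,p)$. Then w.h.p.\ $\pi_1(Q)$ is free of rank $N(Q)$. In particular, it is trivial w.h.p.\ when $p>1/2$.
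\end{theorem}

The same authors used a projective plane with $40$ edges to produce torsion in $\pi_1(Q)$ for $0<p<p_{40}\approx0.0172$. They conjectured that there is no torsion for $p>p_{40}$ \cite[Conjecture 1.8]{KPR}, and suggested that the group might even be free there. Our first result settles both questions for every fixed $p$.

\begin{theorem}\label{thm:two}
Fix $p\in(0,1)$ and let $Q\sim Q_2(n,p)$.
\begin{enumerate}[(i)]
\item If $p>p_6\approx0.1091$, then w.h.p.\ $\pi_1(Q)$ is free.
\item If $p\le p_6$, then w.h.p.\ $\Z/2$ is a free factor of $\pi_1(Q)$.
\end{enumerate}
\end{theorem}

The conjecture therefore fails on the whole interval $(p_{40},p_6]$, and it fails already for $H_1(Q;\Z)$.

The study of higher dimensions was also proposed in \cite{KPR}. For $d\ge3$ the complex $Q\sim Q_d(n,p)$ is $(d-2)$-connected, so $\pi_{d-1}(Q)\cong H_{d-1}(Q;\Z)$. The torsion threshold changes between dimensions two and three, and then stays constant.

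\begin{theorem}\label{thm:high}
Fix $d\ge3$ and $p\in(0,1)$, and let $Q\sim Q_d(n,p)$. The following hold w.h.p.
\begin{enumerate}[(i)]
\item If $p>p_2$, then $H_{d-1}(Q;\Z)\cong\Z^{N(Q)}$. This group is zero if $p>1/2$.
\item If $p>p_5\approx0.1294$, then $H_{d-1}(Q;\Z)$ is free abelian.
\item If $p\le p_5$, then $\Z/2$ is a direct summand of $H_{d-1}(Q;\Z)$.
\end{enumerate}
\end{theorem}

To treat all dimensions together we adopt a convention: \emph{when $d\ge3$, groups are abelian, free means free abelian, and free products and free factors are direct sums and direct summands.}

The last torsion is carried by M\"obius bands. A \emph{configuration} is a pair $(S,F)$ consisting of a set $S$ of ridges and a set $F$ of $d$-faces of a cube. It \emph{occurs} in $X$ if $F$ is exactly the set of $d$-faces of $X$ that have a facet in $S$. Writing faces as words in $\{0,1,*\}$, consider the six edges
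\begin{equation}\label{eq:M2}
(0,*,0,0),\ (*,0,0,0),\ (*,0,0,1),\ (*,1,0,1),\ (0,1,*,1),\ (0,1,*,0)
\end{equation}
and the five squares
\begin{equation}\label{eq:M3}
(*,*,0,0,0),\ (0,*,*,0,0),\ (0,0,*,*,0),\ (0,0,0,*,*),\ (*,0,0,0,*).
\end{equation}
Let $M_2$ and $M_3$ be the configurations with these ridges in which $F$ consists of the faces spanned by cyclically consecutive pairs. For $d>3$, form $M_d$ by appending $d-3$ stars to every word of $M_3$. The squares of $M_2$ form, up to symmetry, the M\"obius strip found in the $4$-cube by Est\'evez, Rold\'an, and Segerman \cite{ERS}. For $M_2$ to occur, only the six interior edges of this strip have to avoid all other squares of $X$.

Let $Z(X)$ be the number of copies of $M_d$ that occur in $X$, and put
\[
(k_d,m_d,\gamma_d)=
\begin{cases}
\bigl(6,\ 4,\ 8p_6^6\bigr)&\text{if }d=2,\\[4pt]
\Bigl(5,\ d+2,\ \dfrac{8p_5^5}{5(d-3)!}\Bigr)&\text{if }d\ge3.
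\end{cases}
\]
Let $(Q(t))_{0\le t\le1}$ be the increasing process in which the $d$-faces arrive at independent uniform times, so that $Q(t)\sim Q_d(n,t)$.

\begin{theorem}\label{thm:mobius}
Fix $d\ge2$ and $p>p_{k_d+1}$. With high probability, for all $t\ge p$ the group $\pi_{d-1}(Q(t))$ is the free product of a free group and $Z(Q(t))$ copies of $\Z/2$.
\end{theorem}

We can also describe the critical windows and the hitting times. In the next two statements, the case $d=2$ of part (ii) is due to \cite{KPR}.

\begin{corollary}\label{cor:window}
Fix $d\ge2$ and $c\in\R$, and let $Q\sim Q_d(n,p)$.
\begin{enumerate}[(i)]
\item If
\[
p=p_{k_d}+2^{-1/k_d}\,\frac{m_d\log n+c}{k_d\,n},
\]
then $Z(Q)$ converges in law to a Poisson variable of mean $\gamma_de^{-c}$. The probability that $\pi_{d-1}(Q)$ is free tends to $\exp(-\gamma_de^{-c})$.
\item If $p=\frac12+\frac{(d-1)\log n+c}{2n}$, then $\pi_{d-1}(Q)$ is free w.h.p., and its rank converges in law to a Poisson variable of mean $e^{-c}/(d-1)!$.
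\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:hitting}
For each $d\ge2$, w.h.p.
\begin{enumerate}[(i)]
\item $\sup\{t:\pi_{d-1}(Q(t))\text{ is not free}\}=\sup\{t:Z(Q(t))>0\}$, and
\item $\inf\{t:\pi_{d-1}(Q(t))=0\}=\inf\{t:N(Q(t))=0\}$.
\end{enumerate}
\end{corollary}

Behind these results is a description of $\pi_{d-1}(Q)$ that holds for much smaller $p$.

\begin{definition}\label{def:pocket}
Let $(S,F)$ be a configuration, with all faces oriented. The group $\Gamma(S,F)$ has generating set $S$ and one relator for each $\sigma\in F$, namely the boundary of $\sigma$ with the ridges outside $S$ erased. The boundary is read as a cyclic word if $d=2$ and as a chain if $d\ge3$.

The set $S$ is \emph{closed} if no member of $F$ has exactly one facet in $S$. Its \emph{components} are those of the graph on $S$ in which two ridges are joined when they lie in a common member of $F$. It is \emph{connected} if it has exactly one component.

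For a complex $X$ we use these terms, and write $\Gamma(S,X)$, with $F$ the set of all $d$-faces of $X$. A \emph{pocket} of $X$ is a set that is maximal among the connected closed sets of at most $\sqrt n$ ridges.
\end{definition}

For example, a maximal ridge is a pocket, with group $\Z$.

\begin{theorem}\label{thm:structure}
For each $d\ge2$ there is a constant $C_d\ge1$ with the following property. Fix $\delta>0$, let $C_dn^{-1/(2d)}\le p=p(n)<1$, and let $Q\sim Q_d(n,p)$. Then w.h.p.\ every complex $X$ with $Q\subseteq X\subseteq Q^n_d$ satisfies the following.
\begin{enumerate}[(i)]
\item The pockets $S_1,\dots,S_\ell$ of $X$ are disjoint, and
\[
\pi_{d-1}(X)\cong\Gamma(S_1,X)*\dots*\Gamma(S_\ell,X).
\]
\item Each pocket has at most $(1+\delta)\log2/|\log(1-p)|$ ridges.
\end{enumerate}
\end{theorem}

For $d=2$ and fixed $p$, a free product decomposition into the fundamental groups of bounded subcomplexes was obtained in \cite[Section 4]{KPR}. It was used there to give a sufficient condition for a group to be a free factor. Theorem \ref{thm:structure} leads to a condition that is both necessary and sufficient.

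Call a nontrivial group \emph{indecomposable} if it is not a free product of two nontrivial groups. A finitely generated group is a free product of finitely many indecomposable groups, unique up to order and isomorphism. This is the Grushko decomposition, or the primary decomposition when $d\ge3$. For a finitely presented indecomposable group $G$, define
\[
\kappa_d(G)=\min\{|S|:G\text{ is a free factor of }\Gamma(S,F)\},
\]
where $(S,F)$ ranges over the configurations in cubes of all dimensions. We will see that this number is finite.

\begin{theorem}\label{thm:factors}
Fix $d\ge2$ and let $Q\sim Q_d(n,p)$.
\begin{enumerate}[(i)]
\item Fix $p\in(0,1)$. Up to isomorphism, finitely many $G$ satisfy $p\le p_{\kappa_d(G)}$, and w.h.p.\ these are exactly the indecomposable free factors of $\pi_{d-1}(Q)$. Such a group $G$ has multiplicity
\[
(c+o(1))\,n^m\bigl(2(1-p)^{\kappa_d(G)}\bigr)^n
\]
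w.h.p., for some $c=c(G,d,p)>0$ and some integer $m=m(G,d)\ge1$.
\item Fix $G$. If $C_dn^{-1/(2d)}\le p(n)\le p_{\kappa_d(G)}$, then w.h.p.\ $G$ is a free factor of $\pi_{d-1}(Q)$.
\end{enumerate}
\end{theorem}

\subsection*{Discussion}

Two ideas in our proof are taken from \cite{KPR}. One is to compare parallel faces by means of an auxiliary percolation on a cube, and the other is to sort the ridges into light and heavy ones. We combine them with a two-round exposure, familiar in the cube from the work of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS}. The null faces used below are the homotopical version of the shadow used in \cite{LP}. The link between relative torsion, total unimodularity, and M\"obius bands, on which Section \ref{sec:five} draws, was developed for simplicial complexes by Dey, Hirani, and Krishnamoorthy \cite{DHK}.

We do not know whether the exponent $1/(2d)$ in Theorem \ref{thm:structure} is optimal. Our method stops there because the auxiliary percolation becomes subcritical. It would also be interesting to compute $\kappa_d(G)$ for more groups. We show that $\kappa_d(\Z/2)=k_d$, and that $\kappa_d(G)>k_d$ for every $G$ other than $\Z$ and $\Z/2$. The groups $\Z/3$ and, for $d=2$, $\Z^2$ are natural next cases.

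\subsection*{Overview and organization}

Section \ref{sec:prelim} sets up notation and proves some elementary lemmas. In Section \ref{sec:contract} we contract almost all of the complex in three stages, which gives Theorem \ref{thm:structure}(i). In Section \ref{sec:general} we count pockets and obtain Theorems \ref{thm:structure}(ii) and \ref{thm:factors}. In Section \ref{sec:torsion} we classify the smallest configurations whose groups are not free, and deduce the remaining results.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d$ is fixed and $n$ is sufficiently large.

\subsection{Star notation and clusters}

We identify the $3^n$ faces of $Q^n$ with the words in $\{0,1,*\}^n$. A coordinate $j$ is \emph{binary} for a face $\sigma$ if the $j$th entry of $\sigma$ is $0$ or $1$. In that case $\sigma+\e_j$ is obtained by flipping this entry, and $\sigma^j$ by replacing it with a star. The facets of $\sigma^j$ are $\sigma$, $\sigma+\e_j$, and the \emph{sides} $\rho^j$, where $\rho$ runs over the facets of $\sigma$. We abbreviate $(\sigma^i)^j$ to $\sigma^{ij}$. The \emph{span} of a set of faces is the smallest face containing them all.

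Each ridge lies in $n-d+1$ faces of dimension $d$. Two distinct ridges lie in at most one common $d$-face, and so two distinct $d$-faces have at most one common facet.

Join two ridges when they lie in a common $(d+1)$-face of $Q^n$. This defines a graph of degree $O(n^2)$. A set of ridges is \emph{clustered} if it induces a connected subgraph. The \emph{clusters} of a set of ridges are its maximal clustered subsets. We use the standard fact that, in a graph of maximum degree $\Delta$, a given vertex lies in at most $(e\Delta)^{s-1}$ subtrees with $s$ vertices. There are at most $2^nn^{d-1}$ ridges, so
\begin{equation}\label{eq:count}
\#\{\text{clustered sets of $s$ ridges}\}\le2^nn^{(d+2)s}.
\end{equation}
Adding the ridges one at a time shows that a clustered set of $s$ ridges has a span of dimension at most $d-1+2(s-1)$.

\subsection{Null faces}

Call $X$ \emph{full} if $Q^n_{d-1}\subseteq X\subseteq Q^n_d$. A full complex is $(d-2)$-connected, and $Q^n_d$ is $(d-1)$-connected. A $d$-face $\sigma$ of $Q^n$ is \emph{null} in $X$ if the inclusion $\partial\sigma\to X$ is null-homotopic. The $d$-faces of $X$ are null, and a null face stays null when $X$ grows. Attaching null faces induces an isomorphism on $\pi_{d-1}$.

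\begin{lemma}\label{lem:cube}
If all facets of a $(d+1)$-face other than $\sigma$ are null in a full complex $X$, then so is $\sigma$.
\end{lemma}

\begin{proof}
Attaching the other facets does not change $\pi_{d-1}(X)$, and their union is a disc with boundary $\partial\sigma$.
\end{proof}

\subsection{Simplifying a configuration}

The isomorphism type of $\Gamma(S,F)$ does not depend on the orientations. A union of closed sets is closed, so $S$ has a largest closed subset $S^\circ$. The components of a closed set are closed.

\begin{lemma}\label{lem:peel}
Let $(S,F)$ be a configuration.
\begin{enumerate}[(i)]
\item $\Gamma(S,F)\cong\Gamma(S^\circ,F)$, and this group is the free product of the groups $\Gamma(K,F)$ over the components $K$ of $S^\circ$.
\item If $\tau\in S$ lies in exactly one member of $F$, then deleting $\tau$ and that member does not change the group. If $\tau$ lies in no member of $F$, then deleting it removes a free factor $\Z$.
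\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\tau$ is the only facet in $S$ of some member of $F$. Then the generator $\tau$ is trivial, and $\tau$ belongs to no closed subset of $S$. Deleting $\tau$ from $S$ thus changes neither the group nor $S^\circ$. Repeating this step leads to $S^\circ$, where each relator involves at most one component. This proves (i). For (ii), a generator that appears exactly once in the relators can be eliminated along with its relator, and one that never appears generates a free factor.
\end{proof}

\subsection{Percolation on parallel faces}

The next estimate uses the graph of parallel faces from \cite{KPR} and a first moment bound in the style of \cite{ES}. We need it for many faces at once.

\begin{lemma}\label{lem:tubes}
Let $Q\sim Q_d(n,p)$ with $np^{2d}\ge24$. Let $\sigma_1,\dots,\sigma_r$ be $d$-faces, no two with a common facet, whose span has dimension at most $n/2$. The probability that none of them is null in $Q$ is at most $\exp(-rnp^{2d}/8)$.
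\end{lemma}

\begin{proof}
Let $J$ be the set of binary coordinates of the span. Put $h=|J|\ge n/2$, $q=p^{2d}$, and $\lambda=hq\ge12$. Fix $\sigma=\sigma_i$, and consider the $2^h$ translates of $\sigma$ obtained by flipping coordinates in $J$. Join two translates $\sigma'$ and $\sigma'+\e_j$ if all $2d$ sides of $(\sigma')^j$ belong to $Q$. Different pairs use different sides. We therefore obtain bond percolation on $Q^h_1$ with parameter $q$, independent of which translates belong to $Q$. By Lemma \ref{lem:cube}, $\sigma$ is null if its component contains a face of $Q$.

In a set of $s\le h/2$ vertices of $Q^h_1$, each vertex has at least $h/2$ neighbors outside the set. Summing over spanning trees, the probability that the component of $\sigma$ has at most $h/2$ vertices is at most
\[
\sum_{s\ge1}(eh)^{s-1}q^{s-1}(1-q)^{sh/2}
\le e^{-\lambda/2}\sum_{s\ge1}\bigl(e\lambda e^{-\lambda/2}\bigr)^{s-1}
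\le2e^{-\lambda/2}.
\]
The probability that the component is larger and contains no face of $Q$ is at most $(1-p)^{h/2}\le e^{-\lambda/2}$. So the component contains no face of $Q$ with probability at most $3e^{-\lambda/2}\le e^{-\lambda/4}\le e^{-nq/8}$.

This event depends only on the $d$-faces that agree, outside $J$, with $\sigma_i$ or with a facet of $\sigma_i$. The faces $\sigma_1,\dots,\sigma_r$ agree on $J$ and share no facets, so these $r$ families are disjoint. Hence the $r$ events are independent.
\end{proof}

\section{Contracting the heavy faces}\label{sec:contract}

In this section we prove Theorem \ref{thm:structure}(i). Put $\epsilon=1/(20d)$, choose $A\ge24$ with $e^{\epsilon A/8}>12d$, and set $C_d=2A^{1/(2d)}$. Assume that $p\ge C_dn^{-1/(2d)}$. Then
\[
n(p/2)^{2d}\ge A\qquad\text{and}\qquad np\ge n^{3/4}.
\]
Let $Q'$ and $Q''$ be independent copies of $Q_d(n,p/2)$, coupled with $Q\sim Q_d(n,p)$ so that $Q'\cup Q''\subseteq Q$.

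\subsection{Stage 1: most directions are equivalent}

The first stage uses only $Q'$.

\begin{lemma}\label{lem:stage1}
With high probability $Q'$ has the following two properties.
\begin{enumerate}[(i)]
\item For every $d$-face $\sigma$, at most $\epsilon n$ of the faces $\sigma+\e_j$ are not null in $Q'$.
\item Every ridge $\tau$ has a set $D_\tau$ of at least $(1-3\epsilon)n$ binary coordinates such that, in every full complex containing $Q'$, either all or none of the faces $\tau^j$ with $j\in D_\tau$ are null.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\lceil\epsilon n\rceil$. Any $r$ of the faces $\sigma+\e_j$ are pairwise disjoint, and their span has dimension at most $d+r\le n/2$. By Lemma \ref{lem:tubes}, property (i) fails with probability at most $3^n2^ne^{-rA/8}=o(1)$.

For (ii), let $i,j$ be distinct binary coordinates of $\tau$. The face $\tau^{ij}$ has two facets that contain $\tau$, namely $\tau^i$ and $\tau^j$, and $2d$ others. Call the pair $\{i,j\}$ \emph{bad} for $\tau$ if one of these $2d$ others is not null in $Q'$. If the pair is not bad, then Lemma \ref{lem:cube} shows that $\tau^i$ is null if and only if $\tau^j$ is null, in every full complex containing $Q'$.

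Divide the pairs into $n$ matchings according to the value of $i+j$ modulo $n$. Suppose that one matching contains $r$ bad pairs, and choose a facet witnessing each of them. For disjoint pairs we have $\tau^{ij}\cap\tau^{i'j'}=\tau$. No witness contains $\tau$, so no two witnesses have a common facet. Their span has dimension at most $d-1+2r\le n/2$. We apply Lemma \ref{lem:tubes} and sum over the ridge, the matching, the pairs, and the witnesses. The probability that this situation arises anywhere is at most
\[
3^n\cdot n\cdot2^n\cdot(2d)^r\,e^{-rA/8}\le n\bigl(12d\,e^{-\epsilon A/8}\bigr)^n=o(1).
\]
Thus w.h.p.\ every ridge $\tau$ has at most $\epsilon n^2$ bad pairs. Some binary coordinate $i$ of $\tau$ then lies in at most $2\epsilon n^2/(n-d+1)$ bad pairs. Let $D_\tau$ consist of $i$ and of all other binary coordinates $j$ for which $\{i,j\}$ is not bad.
\end{proof}

\subsection{Stage 2: the light ridges form small clusters}

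Condition on an outcome of $Q'$ with the properties in Lemma \ref{lem:stage1}, and fix the sets $D_\tau$. Call a ridge $\tau$ \emph{light} if fewer than $\sqrt n$ of the faces $\tau^j$ with $j\in D_\tau$ belong to $Q''$, and \emph{heavy} otherwise. Let $L$ be the set of light ridges.

\begin{lemma}\label{lem:heavy}
Every $d$-face whose facets are all heavy is null in $Q$.
\end{lemma}

\begin{proof}
If $\tau$ is heavy, then some $\tau^j$ with $j\in D_\tau$ belongs to $Q$, and so all of these faces are null in $Q$. Let $\sigma$ have only heavy facets. Since $d+6d\epsilon n+\epsilon n<n$, there is a binary coordinate $j$ of $\sigma$ that lies in $D_\tau$ for all $2d$ facets $\tau$ of $\sigma$ and for which $\sigma+\e_j$ is null. Apply Lemma \ref{lem:cube} to $\sigma^j$.
\end{proof}

\begin{lemma}\label{lem:clusters}
With high probability, every cluster of $L$ has at most $\sqrt n$ ridges.
\end{lemma}

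\begin{proof}
A larger cluster contains a clustered set $S$ of $s=\lfloor\sqrt n\rfloor+1$ ridges. Fix such a set. For each $\tau\in S$, at least $(1-3\epsilon)n-s\ge n/2$ of the faces $\tau^j$ with $j\in D_\tau$ have no other facet in $S$. The number of these that belong to $Q''$ is binomial with mean at least $np/4\ge2\sqrt n$. By Chernoff's bound it is less than $\sqrt n$ with probability at most $e^{-np/32}$. These numbers are independent for different $\tau\in S$. By \eqref{eq:count}, the lemma fails with probability at most
\[
2^n\bigl(n^{d+2}e^{-np/32}\bigr)^s\le2^ne^{-\Omega(n^{5/4})}=o(1).\qedhere
\]
\end{proof}

\subsection{Stage 3: passing to a quotient}

The last stage is deterministic.

\begin{lemma}\label{lem:quotient}
Let $n>d$, and let $L$ be a set of ridges each of whose clusters spans a proper face of $Q^n$. Let $X$ be a full complex in which every $d$-face with no facet in $L$ is null. Then $\pi_{d-1}(X)\cong\Gamma(L,X)$.
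\end{lemma}

\begin{proof}
Let $Y$ be the subcomplex of $Q^n_d$ obtained by deleting the ridges in $L$ and all $d$-faces containing them. We first show that $Y$ is $(d-1)$-connected.

For each cluster $C$, choose a binary coordinate $j(C)$ of its span, and put $\hat\tau=\tau^{j(C)}$ for $\tau\in C$. A facet of $\hat\tau$ that lies in $L$ must lie in $C$, so it agrees with $\tau$ at $j(C)$ and hence equals $\tau$. It follows that the full complex
\[
Y'=Y\cup\{\tau,\hat\tau:\tau\in L\}
\]
collapses onto $Y$.

Let $\sigma$ be a $d$-face outside $Y'$. It has a facet $\tau$ in some cluster $C$. The coordinate $j=j(C)$ is binary for $\sigma$, since otherwise $\sigma=\hat\tau$. Every member of $L$ contained in $\sigma^j$ belongs to $C$, so it agrees with $\tau$ at $j$ and lies in $\sigma$. Therefore $\sigma+\e_j$ belongs to $Y$, and so does the side $\rho^j$ for every facet $\rho\notin L$ of $\sigma$. For a facet $\rho\in L$ of $\sigma$, the side $\rho^j=\hat\rho$ belongs to $Y'$. By Lemma \ref{lem:cube}, $\sigma$ is null in $Y'$. We conclude that $\pi_{d-1}(Y')\cong\pi_{d-1}(Q^n_d)=0$. Hence $Y'$ and $Y$ are $(d-1)$-connected.

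The complex $X\cup Y$ is obtained from $X$ by attaching null faces, so
\[
\pi_{d-1}(X)\cong\pi_{d-1}(X\cup Y)\cong\pi_{d-1}\bigl((X\cup Y)/Y\bigr).
\]
The second isomorphism follows from van Kampen's theorem when $d=2$. When $d\ge3$ it follows from the Hurewicz theorem and the homology sequence of the pair. The quotient has one vertex, one $(d-1)$-cell for each member of $L$, and one $d$-cell for each $d$-face of $X$ with a facet in $L$. The attaching maps give the relators of $\Gamma(L,X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}(i)]
Assume the conclusions of Lemmas \ref{lem:stage1} and \ref{lem:clusters}, and let $X\supseteq Q$ be full. Each cluster of $L$ has a span of dimension at most $d+2\sqrt n<n$. By Lemmas \ref{lem:heavy} and \ref{lem:quotient}, $\pi_{d-1}(X)\cong\Gamma(L,X)$. Let $L^\circ$ be the largest subset of $L$ that is closed in $X$. By Lemma \ref{lem:peel}, it is enough to show that the components of $L^\circ$ are the pockets of $X$.

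Each component is connected and closed. It lies in a cluster of $L$, so it has at most $\sqrt n$ ridges. Conversely, let $S$ be any connected closed set of at most $\sqrt n$ ridges, and let $\tau\in S$. Every $d$-face of $X$ containing $\tau$ contains a second member of $S$, and different faces contain different ones. Thus $\tau$ lies in fewer than $\sqrt n$ of the $d$-faces of $X$, and it is light because $Q''\subseteq X$. So $S\subseteq L^\circ$, and $S$ lies in a single component.
\end{proof}

\section{The free factors for general $p$}\label{sec:general}

In this section $Q\sim Q_d(n,p)$ with $n^{-1/4}\le p<1$. We write $\theta=-\log(1-p)$, so that $\theta n\ge n^{3/4}$.

\subsection{The sizes of the pockets}

Let $W_s$ be the number of clustered sets of $s$ ridges that are closed in $Q$. If $|S|=s\le\sqrt n$, then at least $s(n-d-\sqrt n)$ of the $d$-faces of $Q^n$ have exactly one facet in $S$. All of them must be absent for $S$ to be closed. By \eqref{eq:count}, there is a sequence $\eta=\eta(n)\to0$ such that
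\begin{equation}\label{eq:W}
\E W_s\le2^ne^{-(1-\eta)\theta ns}\qquad\text{for }1\le s\le\sqrt n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:structure}(ii)]
A pocket of a complex $X\supseteq Q$ is clustered, and it is closed in $Q$. The sum of \eqref{eq:W} over $(1+\delta)(\log2)/\theta<s\le\sqrt n$ is at most $2\cdot2^{n-(1-\eta)(1+\delta)n}=o(1)$.
\end{proof}

The inequality $p>p_{k+1}$ is equivalent to $(\log2)/\theta<k+1$. Taking $\delta$ small gives the following.

\begin{corollary}\label{cor:size}
Fix $k\ge0$ and $p>p_{k+1}$. With high probability, every pocket of every full complex $X\supseteq Q$ has at most $k$ ridges.
\end{corollary}

\subsection{Pockets of a given shape}

A \emph{pattern} is a configuration $P=(S,F)$ in which $S$ is connected and every member of $F$ has at least two facets in $S$. A pocket of $X$ forms a pattern together with the $d$-faces of $X$ that contain its ridges. The members of $F$ lie in the span of $S$, whose dimension $m$ satisfies $1\le m\le d+2|S|$. A \emph{copy} of $P$ is its image under an isomorphism from this span onto an $m$-face of a cube. For each $k$ there are, up to copies, finitely many patterns with $k$ ridges.

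Let $Z_P$ be the number of copies of $P$ that occur in $Q$. If $|S|=k$, then
\begin{equation}\label{eq:mu}
\mu_P:=\E Z_P=c_P\binom nm2^{n-m}p^{|F|}(1-p)^{kn-b_P},
\end{equation}
where $c_P\ge1$ is the number of copies in $Q^m$, and $b_P\ge0$ does not depend on $n$.

\begin{lemma}\label{lem:poisson}
Let $P$ be a fixed pattern.
\begin{enumerate}[(i)]
\item The total variation distance between the law of $Z_P$ and the Poisson law of mean $\mu_P$ tends to $0$.
\item If $\mu_P\to\infty$, then w.h.p.\ the number of pockets of $Q$ that form a copy of $P$ is $(1+o(1))\mu_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_\alpha$ indicate that the copy $\alpha$ occurs. For distinct copies, write $\alpha\sim\beta$ if some $d$-face of $Q^n$ contains both a ridge of $\alpha$ and a ridge of $\beta$. This defines a dependency graph of degree $n^{O(1)}$. The Chen--Stein bound for dependency graphs \cite[Theorem 6.23]{JLR} says that the distance in (i) is at most
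\[
\frac1{\mu_P}\sum_\alpha\Bigl((\E I_\alpha)^2+\sum_{\beta\sim\alpha}\bigl(\E I_\alpha\,\E I_\beta+\E[I_\alpha I_\beta]\bigr)\Bigr).
\]
Distinct copies with the same ridges cannot both occur. Otherwise the two copies have at least $k+1$ ridges between them, and $\E[I_\alpha I_\beta]\le(1-p)^{(k+1)n-O(1)}$. Since $p^{-|F|}\le n^{O(1)}$, the displayed quantity is at most $n^{O(1)}(1-p)^{n-O(1)}=o(1)$.

For (ii), part (i) gives $Z_P=(1+o(1))\mu_P$ w.h.p. The ridge set of a copy that occurs is connected and closed, and it determines the copy. If it is not a pocket, then it lies in a connected closed set of $s$ ridges with $k<s\le\sqrt n$. By \eqref{eq:W}, the expected number of such copies is at most
\[
n^k\sum_{k<s\le\sqrt n}\E W_s\le2n^k2^ne^{-(1-\eta)(k+1)\theta n}.
\]
This is $o(\mu_P)$, because $\mu_P\ge n^{-O(1)}2^ne^{-k\theta n}$. Markov's inequality finishes the proof.
\end{proof}

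\begin{proof}[Proof of Theorem \ref{thm:factors}]
We first check that $\kappa=\kappa_d(G)$ is finite. Every finite simplicial complex is homeomorphic to a subcomplex of a cube (see \cite[Section 5]{KPR}). So $G\cong\pi_1(T)$ for some connected two-dimensional subcomplex $T$ of a cube. Let $S$ consist of the edges of $T$ outside a spanning tree, and let $F$ consist of the squares of $T$. Then $\Gamma(S,F)\cong G$. For $d\ge3$, append $d-2$ stars to each of these faces.

For a pattern $P$, let $\nu_P$ be the multiplicity of $G$ as a free factor of $\Gamma(P)$. By Lemma \ref{lem:peel}(i) and the uniqueness of the factorization, $\kappa$ is the least number of ridges in a pattern with $\nu_P>0$.

If $P$ has $k$ ridges and $n^{-1/4}\le p\le p_k$, then $\mu_P\to\infty$. Indeed, \eqref{eq:mu} is $\Omega(n)$ when $p_k/2\le p\le p_k$, and it is exponentially large when $p<p_k/2$. Part (ii) now follows from Lemma \ref{lem:poisson}(ii) and Theorem \ref{thm:structure}.

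For (i), choose $k\ge0$ with $p_{k+1}<p\le p_k$, where $p_0=1$. Up to copies there are finitely many patterns with at most $k$ ridges, so finitely many groups have $\kappa_d(G)\le k$. By Theorem \ref{thm:structure} and Corollary \ref{cor:size}, w.h.p.\ no other indecomposable group is a free factor. By Lemma \ref{lem:poisson}(ii), a group with $\kappa_d(G)\le k$ has multiplicity $(1+o(1))\sum_P\nu_P\mu_P$ w.h.p., where the sum runs over these patterns. By \eqref{eq:mu}, the dominant terms come from the patterns with $\nu_P>0$ that have $\kappa$ ridges and, subject to this, the largest value of $m$.
\end{proof}

\section{At the threshold for torsion}\label{sec:torsion}

It remains to find the smallest configurations whose groups are not free. We call a step from one facet of a $d$-face to another a \emph{slide} if the two facets are opposite, and a \emph{turn} otherwise. A slide flips one binary entry. A turn makes one star binary and makes one binary entry a star.

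\subsection{Dimension two: six edges}

Let $d=2$. The \emph{direction} of an edge is the position of its star. Orient each edge away from the endpoint whose coordinate sum is even. The exponents in the boundary word of a square then alternate. A square with exactly two edges $a,b$ in $S$ imposes the relation
\begin{equation}\label{eq:rule}
a=b\quad\text{for a turn},\qquad a=b^{-1}\quad\text{for a slide}.
\end{equation}
The steps around the cyclic list \eqref{eq:M2} are turn, slide, slide, turn, slide, turn. Each nonconsecutive pair in the list spans a face of dimension at least $3$. There are three slides, so $\Gamma(M_2)\cong\Z/2$.

We begin with two criteria for freeness.

\begin{lemma}\label{lem:planar}
If all but at most one of the edges in $S$ lie in a $3$-face $R$, then $\Gamma(S,F)$ is free.
\end{lemma}

\begin{proof}
We first show that the group is free whenever $S$ and $F$ are sets of edges and polygons in a polygonal decomposition of the $2$-sphere. Take the plane graph with a vertex in each polygon and an oriented edge dual to each member of $S$, and mark the vertices in $F$. The relators are the words read around the marked vertices.

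If a marked vertex meets an edge that is not a loop, use its relator to eliminate that generator. The new presentation corresponds to the plane graph with this edge contracted, where the merged vertex is marked exactly when both endpoints were marked. Eventually the marked vertices meet only loops. Loops at a vertex of a plane graph do not interlace, so all the remaining relators reduce to the empty word. Thus the group is free.

Now consider $(S,F)$. By Lemma \ref{lem:peel} we may assume that every square in $F$ has at least two edges in $S$, and that every edge in $S$ lies in at least two squares of $F$. A square with two edges in $R$ lies in $R$. So if all of $S$ lies in $R$, we are done by the first part.

Otherwise let $z$ be the edge outside $R$. Each square of $F$ outside $R$ has exactly two edges in $S$, namely $z$ and an edge $a$ of $R$. It equals $a^i$, where $R^i$ is the span of $R$ and $z$. There are at least two such squares $a^i$ and $b^i$, so $z=v^i$ for a vertex $v=a\cap b$. These squares therefore equate $z$ with certain edges of $R$ at $v$. Eliminating $z$ leaves relations $a=b$ between edges of $R$ at $v$.

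For each such relation, cut the square spanned by $a$ and $b$ along the diagonal that avoids $v$, and leave this diagonal out of $S$. Put the triangle at $v$ into $F$. If the square was in $F$, replace it by the other triangle. The new relators are equivalent to the old ones, and they come from a decomposition of the sphere $\partial R$.
\end{proof}

\begin{lemma}\label{lem:onesquare}
Let $S$ be a set of edges of a square $f$. Any group obtained from $\Gamma(S,\{f\})$ by imposing relations $a=b$, for pairs $a,b\in S$ with a common vertex, is free.
\end{lemma}

\begin{proof}
The classes of identified edges are arcs of $\partial f$. Exponents alternate along an arc, so each class contributes its generator to the relator once, with exponent $0$ or $\pm1$. Hence the relator is trivial or contains some generator exactly once.
\end{proof}

\begin{theorem}\label{thm:six}
Let $d=2$ and $|S|\le6$, and suppose that every square in $F$ has an edge in $S$. If $\Gamma(S,F)$ is not free, then $(S,F)$ is a copy of $M_2$.
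\end{theorem}

\begin{proof}
We use induction on $|S|$, so every configuration with fewer edges has a free group. Lemmas \ref{lem:peel} and \ref{lem:planar} then give the following.
\begin{enumerate}[(a)]
\item Every square in $F$ has at least two edges in $S$, and every edge in $S$ lies in at least two squares of $F$.
\item Every $3$-face misses at least two edges of $S$.
\end{enumerate}

Suppose first that some $f\in F$ has at least three edges in $S$. We may take $f=(*,*,0,\dots,0)$. Call an edge of $S$ \emph{inner} if it lies in $f$, and \emph{outer} otherwise. There are at most three outer edges. The \emph{support} of a face is the set of coordinates $i\ge3$ at which its entry is not $0$. We will use three observations.
\begin{itemize}
\item An edge with support $\{i\}$ is either $a+\e_i$ for an edge $a$ of $f$, or a \emph{stem} $v^i$ for a vertex $v$ of $f$.
\item A square other than $f$ that contains an edge $a$ of $f$ has the form $a^i$, and its other three edges have support $\{i\}$.
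\item If a square contains edges with distinct supports $\{i\}$ and $\{j\}$, then it has stars at $i$ and $j$. So it is $v^{ij}$, and the two edges are the stems $v^i$ and $v^j$.
\end{itemize}

\smallskip\noindent
\emph{Case 1: such an $f$ exists, and every outer edge has a support of size one.}
By (b), these supports are distinct. So each square of $F\setminus\{f\}$ is either some $a^i$, containing one inner and one outer edge, or some $v^{ij}$, containing two stems and no other edge of $S$. An edge $a+\e_i$ lies in only one square of these kinds, so by (a) all outer edges are stems. By \eqref{eq:rule}, each relation other than that of $f$ equates a stem at a vertex $v$ with another edge at $v$. Eliminating the stems and applying Lemma \ref{lem:onesquare} shows that the group is free, a contradiction.

\smallskip\noindent
\emph{Case 2: such an $f$ exists, and some outer edge $z$ has a support of size at least two.}
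The edge $z$ shares no square with an inner edge. By (a), there are exactly three outer edges $x,y,z$, and $z$ lies in exactly two squares $g,h\in F$. Their edges in $S$ are $\{x,z\}$ and $\{y,z\}$ respectively.

Suppose that $y$ shares no square of $F$ with an inner edge. Then $y$ lies in exactly one further square of $F$, whose edges in $S$ are $\{x,y\}$. These three squares present a group on $x,y,z$ that is generated by $x$ and is either $\Z$ or $\Z/2$. By induction it is $\Z$. We can therefore delete $y$, $z$, and the three squares without changing $\Gamma(S,F)$, which contradicts the induction hypothesis.

So $y$, and likewise $x$, shares a square of $F$ with an inner edge. Let $x$ and $y$ have supports $\{i\}$ and $\{j\}$. By (b), $i\ne j$. The support of $g$ contains $i$ and has size at most two, so it equals the support of $z$. The same holds for $h$ and $j$. Hence $g=x^j$ and $h=y^i$. If $x$ and $y$ were both stems, then $g$ and $h$ would be equal or disjoint. We may thus assume that $x=a+\e_i$. Then $a$ is inner, $a^i\in F$, and $x$ shares no square with $y$. Since $g\cap h$ is an edge, there are two possibilities.
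\begin{itemize}
\item $y=a+\e_j$ and $z=a+\e_i+\e_j$. The squares other than $f$ are $a^i,g,h,a^j$. They say only that $x=y=a^{-1}$ and $z=a$.
\item $y=v^j$ and $z=(v+\e_i)^j$, for a vertex $v$ of $a$. The squares $a^i,g,h$ say that $x=z=a^{-1}$ and $y=a$. Every further square other than $f$ equates $y$ with an inner edge at $v$.
\end{itemize}
In both cases we eliminate $x,y,z$, and Lemma \ref{lem:onesquare} gives a contradiction.

\smallskip\noindent
\emph{Case 3: every square in $F$ has exactly two edges in $S$.}
View $F$ as the edge set of a graph on $S$. If every cycle of this graph had an even number of slides, the group would be free by \eqref{eq:rule}. So there is a cycle with an odd number $r$ of slides. Its own group is $\Z/2$, so by induction it passes through all of $S$.

Let $t=|S|-r$ be the number of turns. A turn changes the direction and a slide preserves it, so $t\ne1$. Also $t\ne0$, since a cycle of slides flips each coordinate an even number of times. Hence $r\in\{1,3\}$.

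Suppose that $r=1$. We may assume that the slide crosses $f=(*,*,0,\dots,0)$ between its two edges $a,c$ of direction $1$. The other edges of $S$ are not in $f$, and they form a connected graph that meets both $a$ and $c$. So they contain a path of length at most four from a vertex of $a$ to a vertex of $c$. This path uses direction $2$, and it uses some direction $i\ge3$ at least twice. It has no room to use a second such direction twice. Thus the $3$-face $f^i$ contains $a$, $c$, and at least three more edges of $S$, contrary to (b).

So $r=3$ and $t\in\{2,3\}$, and the edges of $S$ have exactly $t$ directions. Any other coordinate changes only in slides, and it does so an even number of times. Hence at most one other coordinate varies. By (b), the span of $S$ has dimension at least four. We conclude that $t=3$ and that the span is a $4$-cube. We may assume that the directions are $1,2,3$ and that exactly two slides flip coordinate $4$.

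Project to the first three coordinates and omit these two slides. What remains is a closed walk made of one slide followed by three turns. Up to symmetry and reversal, it visits
\[
a=(*,0,0),\qquad c=(*,1,0),\qquad y=(0,1,*),
\]
and then an edge $b$ of direction $2$. As $b$ meets both $y$ and $a$, we have $b=(0,*,0)$.

The two omitted slides take place over two different members of $\{a,c,y,b\}$, since otherwise they would cross the same square. The steps $b\to a$ and $a\to c$ both project to the square $(*,*,0)$. They cross different squares, so one omitted slide is over $a$, and both $(*,*,0,0)$ and $(*,*,0,1)$ belong to $F$. If the other omitted slide were over $b$ or $c$, then one of these two squares would have three edges in $S$. So it is over $y$. After reflecting coordinate $4$ if necessary, the cycle is \eqref{eq:M2}. No other square contains two of these edges, so $(S,F)$ is a copy of $M_2$.
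\end{proof}

\subsection{Higher dimensions: five ridges}\label{sec:five}

A face with all entries in $\{0,*\}$ is determined by the set of positions of its stars. With suitable orientations, the incidence numbers between such faces are those between the simplices on these sets. In particular, we may write the squares of this kind as $[u,v]=-[v,u]$. If the only facets in $S$ of the $3$-face $\{u,v,w\}$ are $\{u,v\}$ and $\{u,w\}$, then it imposes the relation
\begin{equation}\label{eq:simplex}
[u,v]=[u,w].
\end{equation}
For \eqref{eq:M3} the relations are $[i,i+1]=-[i-1,i]$, with $i$ taken modulo $5$. So $\Gamma(M_3)\cong\Z/2$. Appending stars preserves incidence numbers, so $\Gamma(M_d)\cong\Z/2$ for all $d\ge3$.

A matrix is \emph{totally unimodular} if all of its minors lie in $\{0,\pm1\}$. We use Camion's theorem \cite{Camion}. It states that a matrix with entries in $\{0,\pm1\}$ is totally unimodular if and only if, in every square submatrix having an even number of nonzero entries in each row and each column, the sum of the entries is divisible by $4$.

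\begin{theorem}\label{thm:five}
Let $d\ge3$ and $|S|\le5$, and suppose that every member of $F$ has a facet in $S$. If $\Gamma(S,F)$ has torsion, then $(S,F)$ is a copy of $M_d$.
\end{theorem}

\begin{proof}
The group is the cokernel of the incidence matrix with rows $S$ and columns $F$. Since it has torsion, this matrix is not totally unimodular. Let $B$ be a smallest square submatrix with $|\det B|\ge2$, and let $\ell\le5$ be its size. Its proper submatrices are totally unimodular. So by Camion's theorem, each row and each column of $B$ has an even number of nonzero entries. This number is $2$ or $4$.

Suppose that a column $\sigma$ has four nonzero entries. Any other column contains at most one of these four ridges. So $\ell=5$, and each of the other four columns contains a facet of $\sigma$ and the fifth ridge $\tau\not\subseteq\sigma$. These four $d$-faces lie in the span of $\sigma$ and $\tau$, which has dimension $d+1$. This is impossible, because a ridge lies in only two $d$-faces of a $(d+1)$-cube.

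Every column therefore has two nonzero entries, and by counting so does every row. By minimality, $B$ describes a single cycle $\tau_1,\dots,\tau_\ell$ of ridges, whose consecutive pairs span the columns.

Call a coordinate \emph{active} if its entry is not the same in all the $\tau_i$, and let $m$ be the number of active coordinates. Each of them changes at least twice around the cycle, and each step changes at most two coordinates. Hence
\begin{equation}\label{eq:active}
m\le\ell\le5.
\end{equation}
All the $\tau_i$ have the same number $s$ of active stars. Deleting the inactive coordinates gives a cycle of $s$-faces and $(s+1)$-faces in $Q^m$, whose matrix is $B$ up to the signs of rows and columns. We rule out three cases.
\begin{itemize}
\item If $s=0$, then the rows sum to zero, so $B$ is singular.
\item If $s=1$, then the cokernel of $B$ is the abelianization of a free group by Theorem \ref{thm:six}. But this cokernel is finite and nontrivial.
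\item If $m\le s+2$, then the columns are facets of one $(s+2)$-cube. With the boundary orientation they sum to zero, so $B$ is singular.
\end{itemize}
Thus $s\ge2$ and $m\ge s+3$, which forces $s=2$ and $m=\ell=5$.

Equality in \eqref{eq:active} means that every step is a turn and that every active coordinate changes exactly twice. Each active coordinate thus takes only one binary value, which we may assume is $0$. We can now regard the $\tau_i$ as five distinct edges of the complete graph on the active coordinates. Let $u_i$ be the common vertex of $\tau_i$ and $\tau_{i+1}$, and let $I=\{i:u_{i-1}\ne u_i\}$.

Following \eqref{eq:simplex} around the cycle multiplies a generator by $(-1)^{|I|}$. Since $B$ is nonsingular, $|I|$ is odd. The edges $\tau_i=\{u_{i-1},u_i\}$ with $i\in I$ form a closed trail, which must be a triangle or a pentagon. Among any three of the five ridges, two are consecutive. In the case of a triangle, the column spanned by those two would have three nonzero entries. So the trail is a pentagon, and $(S,F)$ contains a copy of $M_d$ with ridge set $S$.

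Nonconsecutive ridges of $M_d$ lie in no common $d$-face. Any further member of $F$ would therefore have exactly one facet in $S$, and would make the group trivial. Hence $(S,F)$ is this copy.
\end{proof}

\subsection{The thresholds}

By Theorems \ref{thm:six} and \ref{thm:five}, a pattern with at most $k_d$ ridges has a free group unless it is a copy of $M_d$. In particular $\kappa_d(\Z/2)=k_d$, and $\kappa_d(G)>k_d$ unless $G$ is $\Z$ or $\Z/2$.

\begin{proof}[Proof of Theorems \ref{thm:two} and \ref{thm:high}]
If $p>p_{k_d}$, then w.h.p.\ all pockets have fewer than $k_d$ ridges, by Corollary \ref{cor:size}. So $\pi_{d-1}(Q)$ is free by Theorem \ref{thm:structure}. If $p\le p_{k_d}$, then w.h.p.\ $\Z/2$ is a free factor by Theorem \ref{thm:factors}.

If $p>p_2$, then w.h.p.\ the pockets of every full complex $X\supseteq Q$ are single ridges. The pockets of size one are exactly the maximal ridges, so
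\begin{equation}\label{eq:rank}
\pi_{d-1}(X)\text{ is free of rank }N(X)\text{ for every full }X\supseteq Q.
\end{equation}
If $p>1/2$, then Corollary \ref{cor:size} with $k=0$ shows that w.h.p.\ there are no pockets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mobius}]
Apply Theorem \ref{thm:structure} and Corollary \ref{cor:size} to $Q(p)$. With high probability, for all $t\ge p$ the group $\pi_{d-1}(Q(t))$ is the free product of the groups of the pockets, and these have at most $k_d$ ridges. Each pocket contributes a free group or forms a copy of $M_d$. Conversely, the ridges of a copy of $M_d$ that occurs form a connected closed set of size $k_d$. This set lies in a pocket, so it is a pocket.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:window}]
For (i), we apply Theorem \ref{thm:mobius} with a fixed parameter in $(p_{k_d+1},p_{k_d})$. By Lemma \ref{lem:poisson}(i), it remains to show that $\E Z(Q)\to\gamma_de^{-c}$. The choice of $p$ gives
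\[
2^nn^{m_d}(1-p)^{k_dn}\to e^{-c}\qquad\text{and}\qquad(1-p)^{k_d}\to\tfrac12.
\]

Let $d=2$. The directions $1,2,3,4$ carry $3,1,2,0$ of the edges \eqref{eq:M2}, so a symmetry of $Q^4$ that preserves $M_2$ can only flip coordinates. It fixes $(0,*,0,0)$, so it can flip only coordinate $2$. That flip moves $(0,1,*,0)$ off the list. Hence the stabilizer is trivial, and each $4$-face contains $384$ copies of $M_2$. Each of the six edges lies in $n-3$ further squares, and these are all distinct. Therefore
\[
\E Z(Q)=384\binom n42^{n-4}p^6(1-p)^{6(n-3)}\to8p_6^6\,e^{-c}.
\]

Let $d\ge3$. A copy of $M_d$ is determined by the $(d-3)$-face common to its ridges, together with a pentagon on five binary coordinates of that face. Each ridge lies in $n-d-1$ further $d$-faces, and these are all distinct. Therefore
\[
\E Z(Q)=\binom n{d-3}2^{n-d+3}\cdot12\binom{n-d+3}5p^5(1-p)^{5(n-d-1)}\to\frac{8p_5^5\,e^{-c}}{5(d-3)!}.
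\]

For (ii), apply \eqref{eq:rank} to $Q(0.4)$, and apply Lemma \ref{lem:poisson}(i) to the pattern with one ridge and no $d$-faces. Here
\[
\E N(Q)=\binom n{d-1}\bigl(2(1-p)\bigr)^{n-d+1}\to\frac{e^{-c}}{(d-1)!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hitting}]
Fix $p\in(p_{k_d+1},p_{k_d})$. By Lemma \ref{lem:poisson}, $Z(Q(p))>0$ w.h.p. By Theorem \ref{thm:mobius}, w.h.p.\ for every $t\ge p$ the group $\pi_{d-1}(Q(t))$ is free exactly when $Z(Q(t))=0$. This proves (i).

Similarly $N(Q(0.4))>0$ w.h.p. By \eqref{eq:rank}, w.h.p.\ the conditions $\pi_{d-1}(Q(t))=0$ and $N(Q(t))=0$ are equivalent for all $t\ge0.4$. Both conditions persist as $t$ increases, so neither holds before time $0.4$. This proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os, and E. Szemer\'edi, \emph{Largest random component of a $k$-cube}, Combinatorica \textbf{2} (1982), 1--7.

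\bibitem{Burtin} Yu. D. Burtin, \emph{On the probability of connectedness of a random subgraph of the $n$-cube}, Problemy Peredachi Informatsii \textbf{13} (1977), 90--95.

\bibitem{Camion} P. Camion, \emph{Characterization of totally unimodular matrices}, Proc. Amer. Math. Soc. \textbf{16} (1965), 1068--1073.

\bibitem{DHK} T. K. Dey, A. N. Hirani, and B. Krishnamoorthy, \emph{Optimal homologous cycles, total unimodularity, and linear programming}, SIAM J. Comput. \textbf{40} (2011), 1026--1044.

\bibitem{DK} D. Dotterrer and M. Kahle, \emph{Coboundary expanders}, J. Topol. Anal. \textbf{4} (2012), 499--514.

\bibitem{ES} P. Erd\H{o}s and J. Spencer, \emph{Evolution of the $n$-cube}, Comput. Math. Appl. \textbf{5} (1979), 33--39.

\bibitem{ERS} M. Est\'evez, \'E. Rold\'an, and H. Segerman, \emph{Surfaces in the tesseract}, Proceedings of Bridges 2023, 441--444. arXiv:2311.06596.

\bibitem{JLR} S. Janson, T. \L uczak, and A. Ruci\'nski, \emph{Random Graphs}, Wiley, New York, 2000.

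\bibitem{KPR} M. Kahle, E. Paquette, and \'E. Rold\'an, \emph{Topology of random $2$-dimensional cubical complexes}, Forum Math. Sigma \textbf{9} (2021). Numbering follows arXiv:2001.07812.

\bibitem{LM} N. Linial and R. Meshulam, \emph{Homological connectivity of random $2$-complexes}, Combinatorica \textbf{26} (2006), 475--487.

\bibitem{LP} T. \L uczak and Y. Peled, \emph{Integral homology of random simplicial complexes}, Discrete Comput. Geom. \textbf{59} (2018), 131--142.

\bibitem{MW} R. Meshulam and N. Wallach, \emph{Homological connectivity of random $k$-dimensional complexes}, Random Structures Algorithms \textbf{34} (2009), 408--417.

\bibitem{NP} A. Newman and E. Paquette, \emph{The integer homology threshold in $Y_d(n,p)$}, arXiv:1808.10647.

\end{thebibliography}

\end{document}
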